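\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title[A Locality Principle for Calder\'on Problems on Surfaces]{A Locality Principle for Calder\'on Problems with Partial Data on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a compact connected Riemann surface $M_0$ with smooth boundary and a compatible smooth metric $g$. A $1$-form $X$ defines a connection $\nabla^X=d+iX$ on $M_0\times\C$. Together with a complex function $V$ it defines the magnetic Schr\"odinger operator
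\[
L_{X,V}:=-*(d*+\,iX\wedge *)(d+iX)+V .
\]
The inaccessible part of the boundary is an open set $\Gamma\subset\pl M_0$ whose complement contains an open arc. With $\nu$ the outer unit normal, the measurements are
\[
\mc C_{X,V,\pl M_0\setminus\Gamma}:=\big\{(u|_{\pl M_0},\nabla^X_\nu u|_{\pl M_0\setminus\Gamma}) :\ u\in H^1(M_0),\ L_{X,V}u=0,\ \supp (u|_{\pl M_0})\subset\pl M_0\setminus\Gamma\big\}.
\]
They do not change when $L_{X,V}$ is conjugated by a non-vanishing function equal to $1$ on $\pl M_0\setminus\Gamma$. The inverse problem is to show that this is the only ambiguity.

For $X=0$ this was done by Bukhgeim \cite{Bu} in the plane with full data, by Imanuvilov--Uhlmann--Yamamoto \cite{IUY1} in the plane with partial data, and by Guillarmou--Tzou \cite{GT1} on surfaces with partial data. Connections were identified from full data on surfaces in \cite{GT2,AGTU}, from partial data in the plane in \cite{IUY2}, and from partial data on surfaces by Tzou \cite{Tz}.

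We give a short proof of the last of these results. As in \cite{Tz}, the hypotheses are
\begin{equation}\label{data}
\mc C_{X_1,V_1,\pl M_0\setminus\Gamma}=\mc C_{X_2,V_2,\pl M_0\setminus\Gamma}
\end{equation}
and the gauge normalization
\begin{equation}\label{normal}
\iota_\nu(X_1-X_2)=0\quad\text{on }\pl M_0 .
\end{equation}

\begin{theorem}\label{main}
Suppose that the real or complex $1$-forms $X_1,X_2\in W^{1,\infty}(M_0)$ and the functions $V_1,V_2\in L^\infty(M_0)$ satisfy \eqref{data} and \eqref{normal}. Then $V_1=V_2$, and there is a non-vanishing $\Theta\in W^{2,\infty}(M_0)$ such that
\[
iX_1=iX_2+\Theta^{-1}d\Theta,\qquad \Theta|_{\pl M_0\setminus\Gamma}=1 .
\]
\end{theorem}

This contains \cite[Theorem 1.1]{Tz}, where the $X_j$ are real and in $W^{3,p}$ and the $V_j$ are in $W^{2,p}$, with $p$ large.

The proof in \cite{Tz} extracts the coefficients by stationary phase at the critical points of holomorphic Morse functions. These phases come from a Riemann--Roch theorem with boundary conditions and a transversality argument. The first order terms require in addition boundary determination, a holomorphic extension problem on the doubled surface, a Carleman estimate in a negative Sobolev norm, and several families of complex geometric optics solutions. We use none of these.

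Instead we study the map $T$ which sends a solution for $L_{X_1,V_1}$ to the solution for $L_{X_2,V_2}$ with the same partial Cauchy data. It is defined in Section \ref{sec:ext} on a space $\mc S$ of solutions generated by sources outside $M_0$. The main point is that $T$ is local.

\begin{proposition}\label{local}
Under the hypotheses of Theorem \ref{main}, if $u\in\mc S$ vanishes at an interior point $p_0$ of $M_0$, then so does $Tu$.
\end{proposition}

It follows that $T$ is multiplication by a function, and this function is $\Theta$ (Section \ref{sec:rec}). To prove the proposition we use one $L^2$ Carleman estimate, whose constant is the same for all harmonic weights $\varphi$ satisfying a Neumann condition (Section \ref{sec:carl}). Applied to the second operator, it shows that whenever $\varphi(p_0)=0$, the functional $u\mapsto Tu(p_0)-u(p_0)$ has a density of size roughly $e^{\varphi}$. Applied to the transpose of the first operator, it compares the densities belonging to two neighbouring weights. Adding these comparisons along $0,\varphi,2\varphi,\dots$ removes the functional from the region $\{\varphi<0\}$, and such regions cover everything except $p_0$ (Section \ref{sec:loc}).

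Several ideas are borrowed. Enlarging the manifold across the accessible boundary and working with exterior sources is as in \cite{LU,LLS}, and the duality in Section \ref{sec:ext} is that of Lax \cite{La} and Malgrange \cite{Ma}. The Carleman estimate is a relative of H\"ormander's weighted $\bar\pl$ estimate \cite{Ho1}, and we derive it from a weighted form of Reilly's identity \cite{Re}. Estimates for a fixed harmonic weight with a large parameter are in \cite{IUY1,GT1} and, without the Morse condition, in \cite{CLT}. The gluing in Section \ref{sec:loc} is analogous to P\'olya's continuation of the Borel transform one half-plane at a time \cite[Chapter 5]{Bo}.

The closest strategy we know is that of \cite{OAI,CJLT} in dimensions three and higher. There a mixed Green kernel is continued towards the diagonal, and its flux through shrinking spheres transfers solutions of one equation to the other. The function $w$ of Lemma \ref{kernel} plays the role of that kernel, but it is obtained globally by summing a series. For planar domains with full data and $X=0$, Feizmohammadi \cite{Fe} also avoids critical points by varying the phase, using Nachman's $\bar\pl$ equation \cite{Na} at large frequencies.

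\section{Solutions and Harmonic Functions on an Enlarged Surface}\label{sec:ext}

\subsection{Notation and classical facts}
We write $\Delta=\dv\nabla$ and extend $g$ to a complex bilinear pairing $\langle\cdot,\cdot\rangle$. Integrals are taken with the Riemannian measures. For $X\in W^{1,\infty}$ and $V\in L^\infty$,
\[
L_{X,V}u=-\Delta u-2i\langle X,du\rangle+qu,\qquad q=i\,d^*X+\langle X,X\rangle+V\in L^\infty .
\]
The transpose of $L=L_{X,V}$ for the pairing $\int uv$ is $L^t=L_{-X,V}$, an operator of the same kind. Apart from Sobolev inequalities and basic functional analysis, we need three classical facts. Here $1<r<\infty$.

\begin{enumerate}
\item[(E)] \emph{Elliptic theory} \cite{ADN,Ag}. On a compact connected surface with smooth boundary, $L:W^{2,r}\cap W^{1,r}_0\to L^r$ is Fredholm, and $L+\lambda$ is invertible for large $\lambda>0$. If $u\in H^1_0$ and $Lu\in L^r$ with $r\ge2$, then $u\in W^{2,r}$. The Laplacian maps $\{h\in W^{2,r}:\pl_\nu h=0\}$ onto the $L^r$ functions of mean zero, with kernel the constants. A Neumann problem with smooth compatible data has a smooth solution.
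\item[(U)] \emph{Unique continuation.} If $w\in L^r_{\rm loc}$ solves $Lw=0$ in a connected open set and vanishes on a non-empty open subset, then $w=0$. (By interior regularity $w\in H^2_{\rm loc}$, so \cite[Theorem 17.2.6]{Ho2} applies.)
\item[(C)] \emph{Interior estimate for $\pl_{\bar z}$.} For discs $D'\Subset D\subset\C$ and $r\geq2$,
\[
\|v\|_{W^{1,r}(D')}\le C\big(\|\pl_{\bar z}v\|_{L^r(D)}+\|v\|_{L^2(D)}\big).
\]
(The Cauchy transform is bounded from $L^r(D)$ to $W^{1,r}(D)$, and $v$ differs from the Cauchy transform of $\pl_{\bar z}v$ by a holomorphic function.)
\end{enumerate}

\subsection{The transfer map}
Let $\Sigma\neq\emptyset$ be the interior of $\pl M_0\setminus\Gamma$ in $\pl M_0$. Attach a collar $\pl M_0\times[0,1)$ to the outside of $M_0$ and extend $g$ smoothly. Choose a smooth $b:\pl M_0\to[0,1)$ with $\{b>0\}=\Sigma$, and set
\[
M:=M_0\cup\{(y,t):0\le t\le b(y)\}.
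\]
This is a compact connected surface with smooth boundary, $\Sigma\subset\inter M$, and $\pl M_0\setminus\Sigma\subset\pl M$. Fix an open disc $B$ with $\overline B\subset(\inter M)\setminus M_0$. Extend $X_j$ and $V_j$ to $M$ in any way that preserves their regularity, and put $L_j:=L_{X_j,V_j}$. We write $\|\cdot\|$ for the norm of $L^2(M)$ and define
\begin{align*}
\mc W&:=W^{2,4}(M)\cap H^1_0(M)\subset C^1(M),\\
\mc S&:=\{u\in\mc W:\ L_1u=0\text{ in }M\setminus B\},\\
\mc Z&:=\{w\in H^2(M)\cap H^1_0(M):\ w=0\text{ in }B\},\\
\mc H&:=\{\varphi\in C^\infty(M;\R):\ \Delta\varphi=0\text{ in }M\setminus B,\ \pl_\nu\varphi=0\text{ on }\pl M\}.
\end{align*}

If $u\in\mc S$, then $L_1u=0$ in $M_0$ and $u|_{\pl M_0}$ is supported in $\overline\Sigma\subset\pl M_0\setminus\Gamma$. By \eqref{data} there is $Tu\in H^1(M_0)$ with $L_2Tu=0$ and the same partial Cauchy data. The difference $Tu-u$ lies in $H^1_0(M_0)$, and $L_2(Tu-u)=(L_1-L_2)u$ is bounded. Hence $Tu\in W^{2,4}(M_0)\subset C^1(M_0)$ by (E). By \eqref{normal}, the normal derivative of $Tu-u$ vanishes on $\Sigma=\pl M_0\cap\inter M$. Its extension by zero to $M$, which we call $Ru$, therefore satisfies
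\begin{equation}\label{R}
Ru\in\mc Z,\qquad L_2Ru=\mathbf 1_{M_0}(L_1-L_2)u .
\end{equation}
By (U), \eqref{R} determines $Ru$. So $T$ and $R$ are well defined and linear on $\mc S$.

\subsection{Duality}
The next two lemmas show that $\mc S$ and $\mc H$ are large enough.

\begin{lemma}\label{dual}
{\rm(i)} If $f\in L^2(M)$ and $\int_Mfu=0$ for all $u\in\mc S$, then $f=L_1^tw$ for a unique $w\in\mc Z$.

{\rm(ii)} For every $x\in M$ and $v\in\mc W$ there is $u\in\mc S$ with $u(x)=v(x)$ and $du(x)=dv(x)$.
\end{lemma}

\begin{proof}
The map $\mc W\to L^4(M\setminus B)$, $u\mapsto (L_1u)|_{M\setminus B}$, has kernel $\mc S$. Its range has finite codimension by (E), so it is closed. Hence every continuous functional $\mu$ on $\mc W$ which vanishes on $\mc S$ has the form
\begin{equation}\label{rep}
\mu(u)=\int_Mw\,L_1u,\qquad w\in L^{4/3}(M),\quad w=0\text{ in }B .
\end{equation}

(i) Take $\mu(u)=\int fu$. For large $\lambda$, let $\tilde w\in W^{2,4/3}\cap W_0^{1,4/3}\subset H^1_0$ solve $(L_1^t+\lambda)\tilde w=f+\lambda w$. Then $w-\tilde w$ annihilates $(L_1+\lambda)\mc W=L^4(M)$, so $w=\tilde w$. Thus $w\in H^1_0$ and $L_1^tw=f$, and $w\in\mc Z$ by (E). Uniqueness follows from (U).

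(ii) Otherwise some linear function $\mu$ of $(u(x),du(x))$ vanishes on $\mc S$ but not on $\mc W$. By \eqref{rep}, $L_1^tw=0$ in the connected set $(\inter M)\setminus\{x\}$. Then (U) gives $w=0$, so $\mu=0$ on $\mc W$, a contradiction.
\end{proof}

\begin{lemma}\label{weights}
Let $p_0\in\inter M_0$. For every $x\in M\setminus\{p_0\}$ there is $\varphi\in\mc H$ with $\varphi(x)<0=\varphi(p_0)$. Moreover $\{d\varphi(p_0):\varphi\in\mc H\}=T^*_{p_0}M$.
\end{lemma}

\begin{proof}
The vector space $\mc H$ contains the constants. So if either claim fails, $\mc H$ is annihilated by $\mu(h)=h(x)-h(p_0)$ or by $\mu(h)=dh(p_0)\xi$ for some vector $\xi\ne0$. Since $\mu(1)=0$, (E) gives $w\in L^{4/3}(M)$ such that $\mu(h)=\int w\,\Delta h$ for all $h\in W^{2,4}(M)$ with $\pl_\nu h=0$. Every real $f\in C_0^\infty(B)$ of mean zero is the Laplacian of an element of $\mc H$, so $w$ is constant in $B$. As $\int\Delta h=0$, we may take this constant to be $0$. Now $w$ is harmonic in $\inter M$ away from at most two points, so $w=0$. Hence $\mu$ vanishes on $C_0^\infty(\inter M)$, which is false.
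\end{proof}

\section{Carleman Estimates Uniform in the Weight}\label{sec:carl}

Throughout this section $L=L_{X,V}$ with $X\in W^{1,\infty}(M)$ and $V\in L^\infty(M)$. We prove the following estimate, and then a pointwise version of it.

\begin{proposition}\label{carleman}
There is a constant $C$ such that for all $\varphi\in\mc H$ and all $w\in\mc Z$,
\[
\|e^\varphi w\|+\|e^\varphi dw\|+\|e^\varphi\Delta w\|\le C\|e^\varphi Lw\| .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{carleman}}
Let $K$ be the Gauss curvature of $M$, and let $\kappa=\langle\nabla_\tau\nu,\tau\rangle$ be the curvature of $\pl M$, where $\tau$ is a unit tangent. We use two inequalities which are verified at the end of this subsection.

\begin{lemma}\label{reilly}
For $\psi\in C^\infty(M;\R)$ and $w\in H^2(M)\cap H^1_0(M)$,
\begin{align}
\tfrac12\|e^\psi dw\|^2&\ge\int_M(\Delta\psi)\,e^{2\psi}|w|^2,\label{first}\\
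\tfrac12\|e^\psi\Delta w\|^2&\ge\int_M(\Delta\psi+K)\,e^{2\psi}|dw|^2+\int_{\pl M}(\kappa-\pl_\nu\psi)\,e^{2\psi}|\pl_\nu w|^2 .\label{second}
\end{align}
\end{lemma}

Choose a real $\rho\in C^\infty(M)$ with $\Delta\rho=1$ in $M\setminus B$ and $\pl_\nu\rho=-1$ on $\pl M$. It exists because $\Delta\rho$ can be prescribed inside $B$ so as to make the Neumann problem compatible. Put $\psi=\varphi+s\rho$, where $s\ge\max(1,2\sup|K|,\sup|\kappa|)$. Then $\Delta\psi=s$ outside $B$ and $\pl_\nu\psi=-s$. Since $w=0$ in $B$, the lemma gives
\[
\|e^\psi w\|\le\|e^\psi dw\|\le s^{-1/2}\|e^\psi\Delta w\| .
\]
We have $|Lw+\Delta w|\le C_0(|w|+|dw|)$ with $C_0$ depending only on $L$. Fixing $s\geq16C_0^2$ we obtain $\|e^\psi\Delta w\|\le2\|e^\psi Lw\|$. The bounded function $\psi-\varphi=s\rho$ does not depend on $\varphi$, so the proposition follows.\qed

\begin{proof}[Proof of Lemma \ref{reilly}]
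By density, and by separating real and imaginary parts, we may assume that $w$ is smooth and real. To get \eqref{first}, integrate
\[
e^{-2\psi}\dv(e^{2\psi}w^2\nabla\psi)=w^2\Delta\psi+2w^2|d\psi|^2+2w\langle dw,d\psi\rangle\ge w^2\Delta\psi-\tfrac12|dw|^2
\]
against $e^{2\psi}$. For \eqref{second}, let $A=\nabla^2w-\frac12(\Delta w)g$ be the trace-free Hessian and set
\[
Y:=(\Delta w)\nabla w-\tfrac12\nabla|dw|^2-|dw|^2\nabla\psi .
\]
Bochner's formula $\frac12\Delta|dw|^2=|\nabla^2w|^2+\langle d\Delta w,dw\rangle+K|dw|^2$ and the identity $|\nabla^2w|^2=|A|^2+\frac12(\Delta w)^2$ give
\[
e^{-2\psi}\dv(e^{2\psi}Y)=\tfrac12(\Delta w)^2-(\Delta\psi+K)|dw|^2-\Big(|A|^2+4A(\nabla w,\nabla\psi)+2|dw|^2|d\psi|^2\Big).
\]
In dimension two the eigenvalues of $A$ are $\pm a$ for some $a\ge0$. The last bracket is therefore at least $2(a-|dw||d\psi|)^2\ge0$. On $\pl M$ we have $\nabla w=(\pl_\nu w)\nu$ and $\Delta w-\nabla^2w(\nu,\nu)=\nabla^2w(\tau,\tau)=\kappa\,\pl_\nu w$. Thus $\langle Y,\nu\rangle=(\kappa-\pl_\nu\psi)(\pl_\nu w)^2$, and the divergence theorem gives \eqref{second}.
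\end{proof}

\subsection{A pointwise estimate}
Let $z$ be a holomorphic coordinate on an open subset of $\inter M_0$, whose range contains $\{|z|\le3\}$. Write $D_t=\{|z|<t\}$.

\begin{corollary}\label{pointwise}
There is a constant $C$ such that for all $\varphi\in\mc H$ and all $w\in\mc Z$,
\[
\sup_{D_1}e^\varphi|w|\le C\Big(1+\inf_{D_1}|d\varphi|\Big)^{-3/4}\|e^\varphi Lw\| .
\]
\end{corollary}

\begin{proof}
Put $N=\|e^\varphi Lw\|$. On $D_3$ write $\varphi=\operatorname{Re}\Phi$ with $\Phi$ holomorphic, so that $|e^\Phi|=e^\varphi$ and $|\Phi'|$ is comparable to $|d\varphi|$. Since $\pl_{\bar z}$ commutes with $e^\Phi$, Proposition \ref{carleman} bounds $e^\Phi\pl_zw$, $e^\Phi\pl_z\bar w$ and their $\pl_{\bar z}$ derivatives by $CN$ in $L^2(D_3)$. By (C) with $r=2$ and the embedding $H^1\subset L^8$,
\[
\|e^\varphi dw\|_{L^8(D_2)}\le CN .
\]
Now let $v=e^\Phi w$. As $\pl_{\bar z}v=e^\Phi\pl_{\bar z}w$, (C) with $r=8$ gives $\|v\|_{W^{1,8}(D_1)}\le CN$. Then $\Phi'v=\pl_zv-e^\Phi\pl_zw$ is also bounded by $CN$ in $L^8(D_1)$, whence
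\[
\|v\|_{L^8(D_1)}\le C\Big(1+\inf_{D_1}|d\varphi|\Big)^{-1}N .
\]
Conclude with the Gagliardo--Nirenberg inequality $\|v\|_{L^\infty}\le C\|v\|_{L^8}^{3/4}\|v\|_{W^{1,8}}^{1/4}$ on $D_1$.
\end{proof}

\section{Locality of the Transfer Map}\label{sec:loc}

We now prove Proposition \ref{local}. Fix $p_0\in\inter M_0$ and let $\mc H_0:=\{\varphi\in\mc H:\varphi(p_0)=0\}$. By Lemma \ref{weights} there are $\varphi_1,\varphi_2\in\mc H_0$ with independent differentials at $p_0$. Centre the coordinate $z$ of Corollary \ref{pointwise} at $p_0$, and scale it so that for some $c>0$
\begin{equation}\label{coords}
|d\varphi_1|\ge c,\qquad|d\varphi_2|\ge c,\qquad\max(|\varphi_1|,|\varphi_2|)\ge c|z|\qquad\text{in }D_1 .
\end{equation}
For $\varphi\in\mc H_0$ set
\[
m(\varphi):=\Big(1+\sup_M|d\varphi|\Big)\Big(1+\inf_{D_1}|d\varphi|\Big)^{-3/4}.
\]

\subsection{Weighted densities}

\begin{lemma}\label{density}
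For every $\varphi\in\mc H_0$ there is $f_\varphi\in L^2(M)$ such that
\[
Tu(p_0)-u(p_0)=\int_Mf_\varphi u\quad\text{for all }u\in\mc S,\qquad\|e^{-\varphi}f_\varphi\|\le Cm(\varphi),
\]
with $C$ independent of $\varphi$.
\end{lemma}

\begin{proof}
Fix a real $\chi\in C^\infty(M)$ equal to $1$ on $M_0$ and to $0$ on $B$. For $u\in\mc S$, integration by parts in $\int\chi^2e^{2\varphi}\bar u\,L_1u=0$ gives
\[
\|\chi e^\varphi du\|^2\le C(1+\sup|d\varphi|)\,\|\chi e^\varphi du\|\,\|e^\varphi u\|+C\|e^\varphi u\|^2 ,
\]
so $\|\chi e^\varphi du\|\le C(1+\sup|d\varphi|)\|e^\varphi u\|$. Since $L_1-L_2$ has order one and bounded coefficients, \eqref{R} shows that $\|e^\varphi L_2Ru\|$ obeys the same bound. Corollary \ref{pointwise} for $L_2$, evaluated at $p_0$ where $\varphi=0$, now yields
\[
|Tu(p_0)-u(p_0)|=|Ru(p_0)|\le Cm(\varphi)\|e^\varphi u\| .
\]
The Hahn--Banach and Riesz theorems provide $f_\varphi$.
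\end{proof}

\subsection{Proof of Proposition \ref{local}}
Fix one $f_\varphi$ for each $\varphi\in\mc H_0$; in particular $f_0$ belongs to the zero weight. The following lemma is proved in the next subsection.

\begin{lemma}\label{kernel}
There is a function $w$, square integrable on compact subsets of $M\setminus\{p_0\}$ and zero in $B$, such that
\begin{gather}
\int_Mw\,L_1v=\int_Mf_0v\quad\text{for all }v\in\mc W\text{ which vanish near }p_0,\label{weak}\\
|w|\le C|z|^{-1/2}\quad\text{almost everywhere in }D_1 .\label{growth}
\end{gather}
\end{lemma}

Let $u\in\mc S$ with $u(p_0)=0$. For small $\delta>0$ take a smooth $\chi_\delta:M\to[0,1]$ equal to $0$ in $D_{\delta/2}$ and to $1$ outside $D_\delta$, with $|d\chi_\delta|\le C\delta^{-1}$ and $|\Delta\chi_\delta|\le C\delta^{-2}$. Since $w=0$ in $B$ and $L_1u=0$ outside $B$, \eqref{weak} gives
\[
\int_Mf_0\chi_\delta u=\int_Mw\,L_1(\chi_\delta u)=\int_{D_\delta}w\,[L_1,\chi_\delta]u .
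\]
As $u$ is $C^1$ and vanishes at $p_0$, we have $|[L_1,\chi_\delta]u|\le C\delta^{-1}$. By \eqref{growth} the last integral is $O(\delta^{1/2})$. Letting $\delta\to0$ we find $Tu(p_0)=\int f_0u=0$.\qed

\subsection{Proof of Lemma \ref{kernel}}
All the $f_\varphi$ represent the same functional on $\mc S$. By Lemma \ref{dual}(i) there are unique $w_\varphi\in\mc Z$ with
\begin{equation}\label{wphi}
L_1^tw_\varphi=f_0-f_\varphi ,
\end{equation}
and $w_0=0$. For $\alpha,\beta\in\mc H_0$ we have $L_1^t(w_\beta-w_\alpha)=f_\alpha-f_\beta$, so by Lemma \ref{density}
\begin{equation}\label{step}
\|e^{-\alpha}L_1^t(w_\beta-w_\alpha)\|\le Ce^{\sup|\beta-\alpha|}\big(m(\alpha)+m(\beta)\big).
\end{equation}
Since $-\alpha\in\mc H$, this can be inserted into the estimates of Section \ref{sec:carl} for $L=L_1^t$. By Lemma \ref{weights}, the relatively open sets $U_\varphi:=\{x\in M:\varphi(x)<0\}$, $\varphi\in\mc H_0$, cover $M\setminus\{p_0\}$. We shall define $w$ on $U_\varphi$ as the limit of $w_{n\varphi}$.

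\medskip
\noindent\emph{Convergence and gluing.}
Fix $\varphi,\varphi'\in\mc H_0$ and a compact set $E\subset U_\varphi\cap U_{\varphi'}$. Choose $\epsilon>0$ with $\varphi,\varphi'\le-\epsilon$ on $E$. Let $\alpha=(n-k)\varphi+k\varphi'$ with integers $0\le k\le n$, and let $\beta$ be either $\alpha+\varphi$ or $\alpha+\varphi'-\varphi$. Then $\alpha\le-n\epsilon$ on $E$, the difference $\beta-\alpha$ is bounded independently of $n$ and $k$, and $m(\alpha)+m(\beta)=O(1+n)$. Proposition \ref{carleman} and \eqref{step} give
\[
\|w_\beta-w_\alpha\|_{L^2(E)}\le C'(1+n)e^{-n\epsilon},
\]
with $C'$ independent of $n$ and $k$. Taking $\varphi'=\varphi$ and the first choice of $\beta$, we see that $w_{n\varphi}$ converges in $L^2$ on compact subsets of $U_\varphi$. Taking the second choice and summing over $k=0,\dots,n-1$, we get
\[
\|w_{n\varphi'}-w_{n\varphi}\|_{L^2(E)}\le C'n(1+n)e^{-n\epsilon}\longrightarrow0 .
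\]
The limits therefore agree on overlaps and define a function $w$ on $M\setminus\{p_0\}$. It vanishes in $B$ because every $w_\varphi$ does.

\medskip
\noindent\emph{The equation.}
By a partition of unity it suffices to prove \eqref{weak} when $\supp v$ is a compact subset of one $U_\varphi$. Both $v$ and $w_{n\varphi}$ vanish on $\pl M$, so Green's formula and \eqref{wphi} give
\[
\int_Mw_{n\varphi}L_1v=\int_M(f_0-f_{n\varphi})v .
\]
By Lemma \ref{density}, $|\int f_{n\varphi}v|\le Cm(n\varphi)\|e^{n\varphi}v\|\to0$. This proves \eqref{weak}.

\medskip
\noindent\emph{The bound near $p_0$.}
Let $\varphi$ be one of $\pm\varphi_1,\pm\varphi_2$. By \eqref{coords}, $m(n\varphi)\le C(1+n)^{1/4}$. Corollary \ref{pointwise} with the weight $-n\varphi$, together with \eqref{step}, gives
\[
|w_{(n+1)\varphi}-w_{n\varphi}|\le C(1+n)^{-3/4}(1+n)^{1/4}e^{n\varphi}\quad\text{in }D_1 .
\]
By \eqref{coords} again, at each point of $D_1$ one of the four weights is at most $-c|z|$. Summing for that weight and using $w_0=0$, we obtain almost everywhere in $D_1$
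\[
|w|\le C\sum_{n\ge0}(1+n)^{-1/2}e^{-cn|z|}\le C|z|^{-1/2}.
\]
This is \eqref{growth}.\qed

\section{Recovery of the Connection and the Potential}\label{sec:rec}

It remains to deduce Theorem \ref{main} from Proposition \ref{local}.

\subsection{The gauge transformation}
Let $x\in\inter M_0$. The functional $u\mapsto u(x)$ is non-zero on $\mc S$ by Lemma \ref{dual}(ii), and $u\mapsto Tu(x)$ vanishes on its kernel by Proposition \ref{local}. So there is a unique number $\Theta(x)$ with
\[
Tu(x)=\Theta(x)u(x)\quad\text{for all }u\in\mc S .
\]
Locally $\Theta=Tu/u$ for a non-vanishing $u$, so $\Theta\in W^{2,4}_{\rm loc}(\inter M_0)$. If $q_1$ is the zeroth order coefficient of $L_1$, the product rule gives, for all $u\in\mc S$,
\[
0=L_2(\Theta u)-\Theta L_1u=-2\big\langle d\Theta-i(X_1-X_2)\Theta,\,du\big\rangle+(L_2\Theta-q_1\Theta)u
\]
almost everywhere in $M_0$. By Lemma \ref{dual}(ii), three elements of $\mc S$ have linearly independent jets $(u,du)$ at any given interior point, and hence near it. Therefore
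\begin{equation}\label{ode}
d\Theta=i(X_1-X_2)\Theta .
\end{equation}
It follows that $\Theta(y)=\Theta(x)\exp\big(i\int_\gamma(X_1-X_2)\big)$ for every path $\gamma$ from $x$ to $y$ in $\inter M_0$. Such paths can be chosen of uniformly bounded length. So $\Theta$ is bounded, and it is either identically zero or bounded away from zero. Using \eqref{ode} twice, we get $\Theta\in W^{2,\infty}(M_0)\subset C^1(M_0)$.

\subsection{Boundary values of $\Theta$}
By continuity and \eqref{ode}, the identities $Tu=\Theta u$ and $\nabla^{X_2}Tu=\Theta\nabla^{X_1}u$ hold up to $\pl M_0$. Since $u$ and $Tu$ have the same partial Cauchy data,
\[
(\Theta(x)-1)\,u(x)=0,\qquad(\Theta(x)-1)\,\nabla^{X_1}_\nu u(x)=0\qquad\text{for }x\in\pl M_0\setminus\Gamma,\ u\in\mc S .
\]
If $x\in\Sigma$, then $x\in\inter M$ and Lemma \ref{dual}(ii) gives $u\in\mc S$ with $u(x)\ne0$. Otherwise $b$ and its derivative vanish at $x$, so $\pl M$ and $\pl M_0$ are tangent there, and the same lemma gives $u\in\mc S$ with $u(x)=0$ and $\pl_\nu u(x)\ne0$. In both cases $\Theta(x)=1$. In particular $\Theta$ vanishes nowhere, and \eqref{ode} reads $iX_1=iX_2+\Theta^{-1}d\Theta$.

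\subsection{The potential}
By \eqref{ode}, $\nabla^{X_2}\circ\Theta=\Theta\circ\nabla^{X_1}$. Hence in $M_0$, for all $u\in\mc S$,
\[
0=L_{X_2,V_2}(\Theta u)=\Theta L_{X_1,V_2}u=(V_2-V_1)\Theta u .
\]
Near any interior point we can choose $u$ non-vanishing, so $V_1=V_2$. This proves Theorem \ref{main}.\qed

\begin{remark}\rm
The solutions $u$ and $Tu$ are $C^1$ up to the boundary, and we have restricted their Neumann data to the closed set $\pl M_0\setminus\Gamma$ pointwise. If these data are only taken to agree on its interior $\Sigma$, the same proof gives the theorem with $\Theta=1$ on $\overline\Sigma$. The two readings coincide whenever $\pl M_0\setminus\Gamma$ is the closure of its interior.
\end{remark}

\end{document}
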